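\documentclass[12pt]{article}
\usepackage{mathtools,fullpage,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\caze}[2]{\smallskip\textbf{Case {#1}:} \textit{#2}}
\newcommand{\spo}{\mathring{{\rm s}}}
\newcommand{\nul}{\varnothing}
\newcommand{\esub}{\subseteq}
\DeclareMathOperator{\val}{val}

\title{Online Sum-Paintability:\\ The Complexity of Slow-Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\it slow-coloring game} on a graph $G$, Lister repeatedly marks a set of uncolored vertices, and Painter answers by coloring an independent subset of it. The total number of marks under optimal play is the {\it sum-color cost} $\spo(G)$. Puleo and West computed it on trees in linear time, and Mahoney, Puleo, and West raised the question of its complexity in general. We prove that deciding whether $\spo(G)\le t$ is PSPACE-complete, even when every block of $G$ is bipartite or complete. The construction also settles the complexity of online list coloring: given $G$ and $k$, it is PSPACE-complete to decide whether $G$ is $k$-paintable.
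\end{abstract}

\section{Introduction}\label{sec:intro}

The {\it slow-coloring game} of Mahoney, Puleo, and West~\cite{MPW} starts with an uncolored graph $G$. A round begins when {\it Lister} marks a nonempty set $M$ of uncolored vertices, which adds $|M|$ to the score. It ends when {\it Painter} colors an independent subset of $M$. Play continues as long as some vertex is uncolored. When Lister plays to maximize the final score and Painter to minimize it, the result is the {\it sum-color cost} $\spo(G)$.

The game descends from online list coloring, due to Schauz~\cite{Sch} and Zhu~\cite{Zhu}. In the {\it $f$-painting game}, each vertex $v$ starts with $f(v)$ tokens, where $f(v)\ge1$. The moves are as above, each mark costs the marked vertex a token, and Lister wins if a round leaves an uncolored vertex without tokens. If Painter can prevent this, then $G$ is {\it $f$-paintable}, or {\it $k$-paintable} when $f$ is the constant $k$. The least such $k$ is the {\it paint number}. The offline notion, in which Painter sees all the lists of colors before coloring, is {\it $f$-choosability}.

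Puleo and West~\cite{PW} found a recurrence that computes $\spo$ on forests in linear time. For graphs with independence number at most $2$, a formula in~\cite{MPW} reduces the computation to maximum matching. For degenerate, planar, and outerplanar graphs, Gutowski et al.~\cite{GKMWZZ} obtained upper bounds. The complexity of the general problem was left open in~\cite{MPW}, with the remark that even membership in NP is unclear. We determine it.

\begin{theorem}[Main Theorem]\label{thm:main}
Given a graph $G$ and an integer $t$, deciding whether $\spo(G)\le t$ is PSPACE-complete. This holds even when every block of $G$ is bipartite or complete.
\end{theorem}

Thus the problem lies in neither NP nor coNP unless ${\rm NP}={\rm PSPACE}$, even for perfect graphs.

Erd\H{o}s, Rubin, and Taylor~\cite{ERT} showed that $f$-choosability is $\Pi_2^p$-complete, already for bipartite graphs. Zhu~\cite{Zhu} characterized the $2$-paintable graphs, but we know of no earlier determination of the complexity of paintability. Our construction applies to this problem as well.

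\begin{theorem}\label{thm:paint}
The following problems are PSPACE-complete.
\begin{enumerate}[\rm(a)]
\item Given a bipartite graph $G$ and a function $f$ that is at most $4$ on all but one vertex, decide whether $G$ is $f$-paintable.
\item Given a graph $G$ and an integer $k$, decide whether $G$ is $k$-paintable.
\end{enumerate}
\end{theorem}

Hence paintability is strictly harder than choosability unless the polynomial hierarchy collapses. The closest earlier result is the PSPACE-completeness of the online chromatic number, proved by B\"ohm and Vesel\'y~\cite{BV}. In that game the vertices are revealed one at a time, whereas here the graph is known and the available colors are revealed.

The obstacle to a reduction from quantified Boolean formulas is that Lister may mark any set at any time. In particular, Lister may play in the part of the graph that evaluates the formula before the variables have values. We control this freedom through an intermediate game on hypergraphs, where Painter can keep a certain weight from increasing and Lister cannot afford to lose any of it. This forces Lister to dismantle the hypergraph essentially one point at a time, which succeeds only when an associated digraph is acyclic.

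The weight is that of Erd\H{o}s and Selfridge~\cite{ES}. Preserving it by splitting a family into halves is the idea behind Spencer's tenure game~\cite{Sp}, and Duraj, Gutowski, and Kozik~\cite{DGK} used such weights in chip games to study the paint number of $K_{N,N}$. We also adapt the kernel method for list coloring and painting (see~\cite{Gal,Sch}).

Section~\ref{sec:basic} relates slow-coloring to games with tokens. Sections~\ref{sec:split} and~\ref{sec:tight} treat the hypergraph game, and Sections~\ref{sec:main} and~\ref{sec:paint} derive the two theorems. Our proofs use large cliques and large numbers of tokens. They leave open the complexity of $\spo$ on bipartite graphs and on graphs of bounded treewidth, and that of $k$-paintability for fixed $k\ge3$.

\section{Basic Observations}\label{sec:basic}

\begin{observation}\label{obs:pspace}
The problems in Theorems~\ref{thm:main} and~\ref{thm:paint} belong to PSPACE.
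\end{observation}
\begin{proof}
Painter loses nothing by coloring at least one vertex in each round. Each game then has at most $|V(G)|$ rounds, so its game tree can be searched in polynomial space.
\end{proof}

Pendant cliques let us imitate tokens in the slow-coloring game. Given $G$ and $f$, form $G^f$ by adding, for each $v\in V(G)$, a clique $C_v$ of $f(v)-1$ new vertices, all adjacent to $v$. Let
\[
B(f)=\sum_{v\in V(G)}\binom{f(v)+1}{2}.
\]
We bound $\spo(G^f)-B(f)$ by means of two games on $G$.

The {\it penalty game} is the $f$-painting game with one change. When a vertex with one token is marked and not colored, it keeps its token, Painter receives a {\it penalty}, and play continues. Thus $G$ fails to be $f$-paintable exactly when Lister can force a penalty.

\begin{lemma}\label{lem:penalty}
If Lister can force $p$ penalties, then $\spo(G^f)\ge B(f)+p$.
\end{lemma}
\begin{proof}
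For each $v\in V(G)$, Lister maintains a clique $K(v)$ of uncolored vertices, initially $C_v\cup\{v\}$. While $v$ is uncolored, it lies in $K(v)$ and has $|K(v)|$ tokens in the penalty game. When the strategy for that game marks $v$, Lister marks all of $K(v)$.

If Painter colors a vertex of $K(v)$, then that vertex leaves $K(v)$. If Painter colors none and $|K(v)|\ge2$, then Lister removes a vertex other than $v$. In both cases $\binom{|K(v)|+1}2$ decreases by the amount scored on $K(v)$. Otherwise $K(v)=\{v\}$ is unchanged, Lister scores $1$, and Painter receives a penalty. Hence the score plus $\sum_v\binom{|K(v)|+1}2$ always equals $B(f)$ plus the number of penalties. After $p$ penalties, Lister collects at least $\binom{|K(v)|+1}2$ on each clique by repeatedly marking all its uncolored vertices.
\end{proof}

\begin{definition}\label{def:bank}
In the {\it banked game}, each vertex $v$ starts with $f(v)$ tokens, and Painter also has a {\it bank} of tokens. Lister declares each marked vertex to be {\it guarded} or {\it exposed}. Painter colors an independent set of marked vertices and pays one token for each mark, as follows.
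\begin{enumerate}[(i)]
\item A vertex being colored pays for itself. Its other tokens go to the bank if it is exposed and are lost if it is guarded.
\item A marked vertex left uncolored may pay for itself if it is guarded and has at least two tokens. Otherwise, or if Painter prefers, the bank pays for it.
\end{enumerate}
Painter wins if the bank is nonnegative after every round. We write $g(v)$ for the current number of tokens at $v$.
\end{definition}

With an empty bank and only guarded marks, this is the $f$-painting game. We often answer a round in stages. Painter colors some marked vertices, pays for all their marked neighbors, and then treats the marks not yet paid for as a new round. The vertices colored in the two stages together form an independent set.

\begin{lemma}\label{lem:bank}
If Painter wins the banked game starting with $c$ tokens in the bank, then $\spo(G^f)\le B(f)+c$.
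\end{lemma}
\begin{proof}
Regard a marked vertex $v$ of $G$ as guarded when some vertex of $C_v$ is also marked. Painter colors the set $I$ prescribed by the banked game. For each $v\in V(G)-I$ such that $C_v$ has a marked vertex, Painter also colors one such vertex.

Let $k_v$ count the uncolored vertices of $C_v$. While $v$ is uncolored, $g(v)\ge k_v+1$, since $g(v)$ decreases only in rounds where $k_v$ does. Consider the total number of tokens in the bank and on uncolored vertices of $G$, plus $\sum_v\binom{k_v+1}2$. This quantity starts at $B(f)+c$ and stays nonnegative, so it suffices to show that it decreases by at least the score in each round.

A guarded vertex $v\in I$ loses $g(v)$ tokens, which covers the marks on $C_v\cup\{v\}$. Every other mark in $G$ removes one token. If $v\notin I$ and $C_v$ has marked vertices, then $\binom{k_v+1}2$ decreases by $k_v$, which covers those marks.
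\end{proof}

A {\it kernel} of a digraph is an independent set containing an out-neighbor of every vertex outside it. Richardson~\cite{Ric} proved that every finite digraph with no odd directed cycle has a kernel.

\begin{lemma}\label{lem:kernel}
If the uncolored graph is bipartite and has an orientation in which $g(v)>d^+(v)$ for all $v$, then Painter wins the banked game, even with an empty bank.
\end{lemma}
\begin{proof}
In the subgraph induced by the marked set, temporarily reverse each arc whose tail is exposed. Painter colors a kernel $I$ of the result. A marked vertex $v\notin I$ then has an out-neighbor $u\in I$. If this arc was not reversed, then $v$ is guarded; it pays for itself and loses an out-neighbor. If it was reversed, then $u$ is exposed and sends at least $d^+(u)$ tokens to the bank, enough to pay for all its original out-neighbors, including $v$. The original orientation therefore satisfies the hypothesis after the round, and the bank has not decreased.
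\end{proof}

\section{The Splitting Game}\label{sec:split}

A {\it hypergraph} has a finite set of {\it points} and a finite family of sets of points, called {\it edges}. Repeated edges and empty edges are allowed. Edges of sizes $1$, $2$, and $3$ are {\it singletons}, {\it pairs}, and {\it triples}. A family of edges is {\it deficient} if it has no system of distinct representatives. The {\it weight} of an edge $e$ is $2^{-|e|}$, and $\psi$ denotes the total weight of a family of edges or of a hypergraph.

\begin{definition}
In the {\it splitting game} on a hypergraph $H$, Lister has two kinds of moves.
\begin{enumerate}[(i)]
\item In a {\it capture}, Lister deletes a deficient family of edges.
\item In a {\it split} $(S,Q)$, Lister names a set $S$ of points and a family $Q$ of edges, not both empty, and Painter chooses $I\esub S$. An edge $e\in Q$ {\it survives} if $|e\cap I|=1$, and an edge $e\notin Q$ survives if $|e\cap I|=0$. The new position $H_I$ is obtained by deleting the edges that do not survive and removing the points of $S$, so that each surviving edge $e$ becomes $e-S$.
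\end{enumerate}
The game ends when no points or edges remain. The largest number of captures that Lister can force is $\val(H)$. A split is {\it simple} if $S$ consists of one point and every edge of $Q$ contains it.
\end{definition}

\begin{observation}\label{obs:val}
Deleting edges, or points that lie in no edge, does not increase $\val$. Deleting a deficient family decreases it by at least $1$. For a disjoint union, $\val(H+H')\le\val(H)+\val(H')$.
\end{observation}
\begin{proof}
The deletions are legal moves. On a disjoint union, Painter answers in the two parts separately. A captured family is deficient within at least one part; Painter views it as a capture there and as a deletion of edges in the other part.
\end{proof}

We reduce from the problem of deciding the truth of a formula
\[
\Phi=\exists p_1\forall q_1\cdots\exists p_n\forall q_n\;\phi,
\]
where $\phi$ is a conjunction of clauses with three literals each. This problem is PSPACE-complete (Stockmeyer and Meyer~\cite{SM}). This section and the next prove the following statement.

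\begin{theorem}\label{thm:core}
From $\Phi$ one can construct in polynomial time a positive integer $T$ and a hypergraph $H_\Phi$ with edges of size at most $3$ such that the following hold.
\begin{enumerate}[\rm(a)]
\item If $\Phi$ is true, then Lister can force a position with $T$ empty edges using only simple splits.
\item If $\Phi$ is false, then $\val(H_\Phi)\le T-1$.
\end{enumerate}
\end{theorem}

We first remove the prescribed order of the quantifiers. The {\it cycle game} is played on a digraph $D$, possibly with loops, whose vertex set is partitioned into groups $X_1,\dots,X_n$. In each round Lister divides any unplayed group into two parts, possibly empty, and Painter {\it keeps} one part. After $n$ rounds, Lister wins if the kept vertices induce an acyclic digraph, and otherwise Painter wins.

\begin{lemma}\label{lem:cycle}
From $\Phi$ one can construct in polynomial time an instance of the cycle game, with all outdegrees positive, that Lister wins if and only if $\Phi$ is true.
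\end{lemma}
\begin{proof}
Introduce bits $\alpha_i,\beta_i,\gamma_i$ for $1\le i\le n$, with addition modulo $2$. Each clause of $\phi$ becomes a constraint on these bits by setting $q_i=\alpha_i$ and $p_i=\alpha_i+\beta_i$. Add the constraints $\alpha_i+\gamma_i=\alpha_{i-1}$ for $2\le i\le n$. A {\it violation} is a constraint together with an assignment to its bits that falsifies it. Each constraint involves at most six bits, so there are polynomially many violations.

For each bit $\xi$ and each $c\in\{0,1\}$, create a set $V(\xi,c)$ having one vertex for each violation that assigns $c$ to $\xi$, plus one additional vertex. Join each vertex of $V(\xi,0)$ to each vertex of $V(\xi,1)$ by arcs in both directions. For each violation, place a directed cycle through the vertices created for it. The group $X_i$ consists of the six sets for $\alpha_i,\beta_i,\gamma_i$. Given values $c_\xi$ for all the bits, $\bigcup_\xi V(\xi,c_\xi)$ induces an acyclic digraph if and only if all constraints hold.

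When dividing $X_i$, Lister must put $V(\xi,0)$ and $V(\xi,1)$ entirely in opposite parts for each of its bits $\xi$, since otherwise Painter can keep a $2$-cycle. The two parts then describe complementary assignments to $(\alpha_i,\beta_i,\gamma_i)$. In effect, Lister chooses $p_i$ and $\alpha_i+\gamma_i$, and then Painter chooses $\alpha_i$.

If Lister plays $X_i$ before $X_{i-1}$, then Painter wins by later choosing $\alpha_{i-1}\ne\alpha_i+\gamma_i$. If Lister plays the groups in order, then Lister can satisfy the added constraints regardless of the other choices, and the players choose $p_1,q_1,\dots,p_n,q_n$ alternately. Hence Lister wins exactly when $\Phi$ is true.
\end{proof}

Let $D$ be this digraph. The points of $H_\Phi$ are of three kinds: {\it selectors}, {\it nodes}, and {\it relays}. There is one selector $x_i$ for each group $X_i$. The nodes are three points $y,y',y''$, the vertices of $D$, and points $v^0,\dots,v^\ell$ for each vertex $v$ of $D$, where $\ell$ is the outdegree of $v$. Each relay belongs to one {\it gadget}, and there are two types of gadgets.
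\begin{itemize}
\item A {\it link} from a node $u$ to a node $w$ has one relay $r$. Its {\it main edge} is $\{u,r\}$, and its {\it base edges} are $\{r,w\}$ and $\{r,y\}$. When $w=y$, the base edges are two copies of the same pair, called {\it twins}.
\item A {\it switch} from a vertex $v\in X_i$ to nodes $w$ and $w'$ has two relays $a$ and $b$. Its {\it main edge} is $\{x_i,a,b\}$, and its {\it base edges} are $\{a,v\}$, $\{a,y\}$, $\{b,w\}$, and $\{b,w'\}$.
\end{itemize}
Include two links from $y'$ to $y$ and two from $y''$ to $y$. For each $v\in V(D)$, with out-neighbors $w_1,\dots,w_\ell$, include also
\begin{enumerate}[(i)]
\item a link from $v$ to $y$, the {\it off-switch} from $v$ to $y'$ and $y''$, and the {\it on-switch} from $v$ to $v^0$ and $v^1$;
\item a link from $v^0$ to $y$ and a link from $v^0$ to $v^1$;
\item for $1\le j\le \ell$, a link from $v^j$ to $w_j$ and a link from $v^j$ to $v^{j+1}$, where $v^{\ell+1}=y$.
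\end{enumerate}
Each relay lies in one main edge and two base edges. The construction also has the following property.
\begin{equation}\label{eq:distinct}
\text{\it Apart from twins, no two edges of one gadget share a node or selector.}
\end{equation}
In particular, two edges with two common points are twins.

For $Z\esub V(D)$, call the on-switches of vertices in $Z$ and the off-switches of vertices outside $Z$ {\it active}. Define a digraph $O_Z$ on the nodes and relays by giving each gadget the following arcs.
\[
\begin{array}{ll}
\text{link:}& u\to r,\quad r\to w,\quad r\to y;\\[2pt]
\text{active switch:}& v\to a,\quad a\to b,\quad a\to y,\quad b\to w,\quad b\to w';\\[2pt]
\text{inactive switch:}& a\to v,\quad a\to y,\quad b\to w,\quad b\to w'.
\end{array}
\]
Every vertex of $O_Z$ has outdegree $2$, except that $y$ has outdegree $0$. Deleting $V(D)$ leaves an acyclic digraph. No nontrivial directed walk leads from $V(D)-Z$ to $V(D)$, while the vertices of $D$ first reached from a vertex $v\in Z$ are exactly its out-neighbors in $D$. Hence $O_Z$ is acyclic when $D[Z]$ is.

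The two triples for a vertex $v$ together weigh as much as one pair, so the total weight of the gadgets is $|E(O_Z)|/4$. This is a multiple of $1/2$. If it is not an integer, then add the singleton $\{y\}$. This completes $H_\Phi$, and we set $T=\psi(H_\Phi)$.

\begin{lemma}\label{lem:true}
If $\Phi$ is true, then Lister can force $T$ empty edges using only simple splits.
\end{lemma}
\begin{proof}
A simple split at a point $u$ divides the edges containing $u$ into two families. One survives with its weight doubled, and the other is deleted. Lister always makes the two weights equal, so the total weight remains $T$.

Lister first splits at the selectors, following a winning strategy for the cycle game. To divide $X_i$ into $A$ and $A'$, Lister lets $Q$ consist of the triples of the on-switches of $A$ and the off-switches of $A'$. For each $v\in X_i$ exactly one triple survives, and we regard $v$ as kept if it is that of the on-switch. After all selectors are removed, the pairs are the edges of an acyclic digraph $O_Z$.

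Lister now takes the remaining points in a topological order of $O_Z$ ending at $y$. When a point $u\ne y$ is reached, it lies in exactly two pairs and in some number $s$ of singletons. If $s$ is even, then $Q$ consists of one pair and $s/2$ singletons. If $s$ is odd, then $Q$ consists of $(s+1)/2$ singletons. When $y$ is reached, every edge is empty or equals $\{y\}$. The number of singletons is even because $T$ is an integer, so Lister splits them equally. Only empty edges remain, and their total weight is $T$.
\end{proof}

\section{Tight Positions}\label{sec:tight}

A {\it descendant} is a hypergraph obtained from $H_\Phi$ by deleting some edges and removing some points, where a removed point is dropped from every edge containing it. Edges keep their names when they shrink. Every position of the game on $H_\Phi$ is a descendant. We show first that Lister cannot gain weight by either kind of move.

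\begin{lemma}\label{lem:capture}
If $R$ is a deficient family in a descendant, then $\psi(R)\ge1$. If equality holds, then $R$ contains no triple, and every pair in $R$ has a twin in $R$.
\end{lemma}
\begin{proof}
Since weights are positive, we may assume that $R$ is a minimal deficient family. By Hall's Theorem, $R$ has $s+1$ edges covering exactly $s$ points, each of which lies in at least two of these edges.

Suppose that $R$ contains a triple. Both relays of each triple in $R$ lie in base edges belonging to $R$, and these base edges are distinct. Two triples would thus yield four base edges. With only one triple, either $s\ge4$ and there are at least four other edges, or $s=3$ and the two base edges are singletons. In each case $\psi(R)>1$.

Now suppose that every edge of $R$ has size at most $2$. If $s\le1$, then $R$ is an empty edge or two singletons. If $s=2$, then at most two of the three edges are pairs, so $\psi(R)\ge1$, with equality only for twins and a singleton. If $s\ge3$, then $\psi(R)\ge(s+1)/4\ge1$, with equality only for four pairs on three points. Every pair contains a relay, so a triangle of pairs would contain both relays of a switch, contrary to~\eqref{eq:distinct}. Hence the four pairs form two sets of twins.
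\end{proof}

Given a split $(S,Q)$, call an edge {\it inner} if it has at least two points in $S$. Twins are {\it opposed} if both are present and inner and exactly one lies in $Q$. A uniformly random response is not good enough for Painter, since it increases the expected weight of each inner edge in $Q$. The relays allow a better choice.

\begin{lemma}\label{lem:split}
For every split $(S,Q)$ in a descendant $H$, some response $I$ satisfies $\psi(H_I)\le\psi(H)$. The inequality can be made strict unless every edge of $Q$ meets $S$ and every inner edge is one of two opposed twins.
\end{lemma}
\begin{proof}
We choose random bits $\sigma(u)$ and let $I=\{u\in S\colon\sigma(u)=1\}$. The nodes and selectors receive independent fair bits. The relays in $S$ are treated one gadget at a time, and we show that the expected weight of each gadget does not increase. For a single edge $e$ with $s=|e\cap S|$, the expected weight does not increase if
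\begin{equation}\label{eq:survive}
\Pr(e\text{ survives})\le2^{-s}.
\end{equation}
This holds when $s=0$, and it holds when $s=1$ and the point of $e\cap S$ has a fair bit. In particular, it holds for the extra singleton $\{y\}$.

\caze{1}{The gadget is a link with opposed twins.}
Let $r$ be its relay. If $\sigma(y)=1$, then put $\sigma(r)=1$; neither twin survives. If $\sigma(y)=0$, then exactly one twin survives, as an empty edge, whatever $\sigma(r)$ is. In this event choose $\sigma(r)$ so that the main edge, if present, does not survive. The twins have expected total weight $1/2$, which is their present weight.

The main edge $\{u,r\}$, or what remains of it, survives only if $\sigma(y)=\sigma(r)=1$, so it survives with probability at most $1/2$. If it is inner, then survival also requires that it lie in $Q$ and that $\sigma(u)=0$. Thus it satisfies~\eqref{eq:survive}, strictly if it is inner and outside $Q$.

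\caze{2}{The gadget has no opposed twins.}
Each of its relays $r\in S$ receives two {\it votes}, one for each base edge at $r$ in $H_\Phi$. If that edge is present as an inner edge $\{r,w\}$, then its vote is $\sigma(w)$ when it lies in $Q$ and is $1-\sigma(w)$ when it does not. Every other vote is a new fair bit. As an exception, when both twins are inner, the second vote is a new fair bit; these twins survive together, so it suffices to examine the first. By~\eqref{eq:distinct}, the votes in the gadget and the bit of the node or selector of its main edge are independent and fair.

Call $r$ {\it bound} if its votes agree, and then let $\sigma(r)$ be their common value. Otherwise $r$ is {\it free}. If the main edge $e$ is present and inner and some relay is free, then choose the bits of the free relays uniformly subject to making $|e\cap I|$ even when $e\in Q$ and odd when $e\notin Q$. In this event $e$ does not survive. In all other situations, free relays receive new fair bits.

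We claim that the bit of a free relay $r$ is fair even when conditioned on its votes. This needs checking only when the parity condition is imposed. Condition also on which relays are free. If the other relay is free, then the claim follows from the uniform choice. Otherwise, $\sigma(r)$ is a constant plus the sum modulo $2$ of the other bits in $e\cap S$. There is at least one such bit, and these bits are independent and fair under the conditioning. This proves the claim.

It follows that $\sigma(r)$ is fair, and that for each vote $\nu$ of $r$ and each $c\in\{0,1\}$,
\[
\Pr(\nu=c\text{ and }\sigma(r)\ne c)=1/8.
\]
An inner base edge in $Q$ survives exactly when $\sigma(r)$ differs from its vote, which has probability $1/4$. An inner base edge outside $Q$ survives exactly when its vote is $1$ and $\sigma(r)=0$, which has probability $1/8$.

Finally, suppose that the main edge $e$ is inner, so $s\in\{2,3\}$. At least $s-1$ points of $e\cap S$ are relays. For $e$ to survive they must all be bound, which has probability at most $2^{1-s}$. Given that event, the bits in $e\cap S$ are independent and fair. Hence $e$ survives with probability at most $s2^{1-2s}\le2^{-s}$ if $e\in Q$, and at most $2^{1-2s}<2^{-s}$ if $e\notin Q$.

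\smallskip
The two cases yield $\mathbb{E}\,\psi(H_I)\le\psi(H)$, with strict inequality if some inner edge outside $Q$ is not an opposed twin. If there is no such edge, then instead let $I$ be $S$ or $\nul$ with equal probability. Opposed twins keep their total weight in expectation. Every other inner edge is deleted, as is every edge of $Q$ missing $S$, and all remaining edges keep their expected weight. This proves the second statement.
\end{proof}

By induction, Lemmas~\ref{lem:capture} and~\ref{lem:split} give
\begin{equation}\label{eq:valpsi}
\val(H)\le\psi(H)\qquad\text{for every descendant $H$.}
\end{equation}
Call a descendant {\it tight} if equality holds, and {\it clean} if every edge containing a selector is a triple. The {\it outcomes} of a split $(S,Q)$ will mean the two positions $H_S$ and $H_\nul$; a capture has one outcome.

\begin{lemma}\label{lem:moves}
In a nonempty tight clean descendant $H$, Lister has a move of one of the following types whose outcomes are all tight and clean:
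\begin{enumerate}[\rm(1)]
\item a capture of a family of weight $1$;
\item a simple split at a selector;
\item a split $(S,Q)$ in which $S$ meets every edge of $Q$ and no triple, where either $S$ is one node or relay lying in an even number of pairs, or $S$ consists of $y$ and some relays each joined to $y$ by two pairs.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider an optimal move. If it captures $R$, then
\[
\psi(H)=1+\val(H-R)\le1+\psi(H)-\psi(R).
\]
By Lemma~\ref{lem:capture}, $\psi(R)=1$ and $H-R$ is tight. It is also clean.

Suppose that the move is a split $(S',Q')$. Every response leaves value at least $\psi(H)$, and hence weight at least $\psi(H)$. By Lemma~\ref{lem:split}, every edge of $Q'$ meets $S'$, and all inner edges are opposed twins. Let $S$ be the union of the inner edges if there are any, and otherwise let $S$ consist of one point of $S'$. Let $Q$ consist of the edges of $Q'$ that meet $S$.

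No edge meets both $S$ and $S'-S$. Thus Lister can carry out $(S',Q')$ by playing $(S,Q)$ and then, if $S\ne S'$, playing $(S'-S,Q'-Q)$. Both outcomes of $(S,Q)$ therefore have value at least $\psi(H)$. Their weights average to $\psi(H)$, as at the end of the proof of Lemma~\ref{lem:split}. By~\eqref{eq:valpsi}, both are tight and have weight $\psi(H)$.

If $S=\{u\}$, then the edges at $u$ have been divided into two families of equal weight. A relay lies in at most one triple, and other edges have weights divisible by $1/4$. Hence if $u$ is not a selector, then it lies in no triple, and therefore in an even number of pairs. If $S$ is a union of twins, then it meets no triple. In each case the move has type (2) or (3), and its outcomes are clean.
\end{proof}

For a clean descendant $H$, let $\Gamma(H)$ be the multigraph on its nodes and relays whose edges are the pairs of $H$ together with $\{a,b\}$ for each triple $\{x_i,a,b\}$ of $H$. Borrowing a word from the study of zero forcing, we define a {\it fort} to be a nonempty set $U$ of nonisolated vertices of $\Gamma(H)$ such that $y\notin U$ and each vertex of $U$ is incident to at most one edge leaving $U$.

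\begin{lemma}\label{lem:fort}
A tight clean descendant has no fort.
\end{lemma}
\begin{proof}
Let $H$ be a counterexample with the least total number of points and edges, and let $U$ be a fort. Apply the move in Lemma~\ref{lem:moves}. Each outcome $H'$ is tight and clean, and $\Gamma(H')\esub\Gamma(H)$. If some vertices of $U$ are present and nonisolated in $\Gamma(H')$, then they form a fort, contradicting the choice of $H$. Note also that a relay joined to $y$ by two pairs cannot lie in $U$.

\caze{1}{The move is a capture.}
By Lemma~\ref{lem:capture}, the only edges deleted from $\Gamma(H)$ are twins deleted together. These do not meet $U$, so $U$ remains a fort.

\caze{2}{The move is a split at a selector.}
Any given edge of $\Gamma(H)$ at a vertex of $U$ remains in at least one outcome, so that outcome has a fort.

\caze{3}{The move has type {\rm(3)}.}
Either $S\cap U=\nul$ or $S=\{u\}$ with $u\in U$. In the latter situation $u$ has positive even degree, so it has a neighbor in $U$. Thus in both situations there is a vertex $w\in U-S$. Edges missing $S$ survive, so every edge of $\Gamma(H)$ at $w$ must lead to $S$. There is only one such edge: this follows from the definition of a fort when $S\cap U=\nul$, and from the absence of parallel edges avoiding $y$ when $S\esub U$.

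Since $S$ meets no triple, $w$ lies in one pair and otherwise only in singletons. The singletons survive in both outcomes. The pair survives in exactly one, where it becomes another singleton. Hence in some outcome $H'$ the edges containing $w$ are $s$ singletons, with $s$ odd. Applying Observation~\ref{obs:val} and~\eqref{eq:valpsi} to this component and to the rest of $H'$ yields
\[
\val(H')\le\lfloor s/2\rfloor+\bigl(\psi(H')-s/2\bigr)<\psi(H'),
\]
which contradicts the tightness of $H'$.
\end{proof}

\begin{lemma}\label{lem:false}
If $\Phi$ is false, then $\val(H_\Phi)\le T-1$.
\end{lemma}
\begin{proof}
Otherwise $H_\Phi$ is tight, by~\eqref{eq:valpsi}. Play the game to its end, with Lister always using the move from Lemma~\ref{lem:moves} and Painter choosing one of its outcomes. All positions are tight and clean, so none has a fort.

The triples containing $x_i$ are untouched until the simple split $(\{x_i\},Q)$. That split divides $X_i$ into two parts, according to whether the triple of the off-switch lies in $Q$. Each outcome deletes these triples for exactly one part. Painter follows a winning strategy for the cycle game and deletes them for the part to be kept. Painter's other choices are arbitrary. By Lemma~\ref{lem:cycle}, there is eventually a directed cycle in $D$, with vertex set $Z$, such that the triples of all off-switches of $Z$ have been deleted.

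Let $H$ and $H'$ be the positions just before and just after the move that deletes the last of these triples, and let $v\in Z$ lie in the group played on that move. Let $b_v$ be the relay $b$ in the on-switch of $v$. In $H$ it still lies in its triple. Since $\{b_v\}$ is not a fort in $H$, it also lies in a pair, and this pair survives. Thus $b_v$ is not isolated in $\Gamma(H')$.

Let $U$ be the set of vertices of $O_Z$ from which $Z$ can be reached, including $Z$ itself. We have $b_v\in U$ and $y\notin U$. Each vertex of $U$ has all its in-neighbors in $U$. Since $Z$ is the vertex set of a directed cycle in $D$, at least one of its two out-arcs also stays in $U$. Hence each vertex of $U$ is incident to at most one edge of $O_Z$ leaving $U$.

The only edges of $\Gamma(H')$ not in $O_Z$ have the form $\{a,b\}$ for the on-switch of a vertex $w\in V(D)-Z$. Here $a\notin U$, since its out-neighbors are $w$ and $y$. Also $w^0\in U$ if and only if $w^1\in U$, because the links from $w^0$ go to $w^1$ and $y$. Thus if $b\in U$, then both its base edges stay in $U$, and $\{a,b\}$ is its only edge leaving $U$. The vertices of $U$ that are present and nonisolated in $\Gamma(H')$ therefore form a fort, a contradiction.
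\end{proof}

Lemmas~\ref{lem:true} and~\ref{lem:false} establish Theorem~\ref{thm:core}.

\section{Main Result}\label{sec:main}

We now realize the splitting game on a graph. Given a hypergraph $H$ and a nonempty set $W$ of new vertices called {\it anchors}, let $G(H,W)$ be the following bipartite graph. One part consists of the points and anchors. The other has an {\it edge-vertex} for each edge of $H$, adjacent to the points of that edge and to all anchors. Each point starts with two tokens, and each edge-vertex starts with as many tokens as it has neighbors. The tokens of the anchors will be specified later.

\begin{lemma}\label{lem:survivors}
Suppose that $\Phi$ is true. In the penalty game on $G(H_\Phi,W)$, without marking anchors, Lister can force either a penalty or a position in which $T$ uncolored edge-vertices have exactly $|W|$ tokens each.
\end{lemma}
\begin{proof}
Lister follows Theorem~\ref{thm:core}(a), keeping each current edge $e$ uncolored with $|e|+|W|$ tokens. For the split $(\{u\},Q)$, Lister marks $u$ and $Q$. If Painter colors $u$, then each member of $Q$ loses a token, and Lister takes the response to be $I=\{u\}$. Otherwise $u$ has one token left, and Lister marks it together with the current edges that contain $u$ and lie outside $Q$. To avoid a penalty Painter must color $u$, so each of these edges loses a token. This is the response $I=\nul$.
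\end{proof}

For Painter's strategy, define the {\it surplus} of an uncolored edge-vertex $e$ to be $g(e)-d(e)$, where $d(e)$ counts its uncolored neighbors.

\begin{definition}
A position of the banked game on $G(H,W)$ {\it follows} a hypergraph $J$ if
\begin{enumerate}[(i)]
\item the points of $J$, called {\it live}, are uncolored points with two tokens each;
\item the edges of $J$ correspond to distinct uncolored edge-vertices, each edge being the set of live neighbors of its edge-vertex; and
\item every surplus is nonnegative, and uncolored edge-vertices not in $J$ have positive surplus.
\end{enumerate}
\end{definition}

The initial position follows $H$.

\begin{lemma}\label{lem:follow}
Suppose that the position follows $J$.
\begin{enumerate}[\rm(a)]
\item If the family of edges of $J$ is not deficient, then Painter wins, even with an empty bank.
\item Suppose that some anchor is uncolored, and that Lister marks no anchor and exposes no live point or edge-vertex. Painter can then respond without using the bank so that the position follows a hypergraph $J'$ with $\val(J')\le\val(J)$ and with no more points or edges than $J$.
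\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose distinct representatives for the edges of $J$. Orient each edge of the uncolored graph away from its edge-vertex, except that each representative points to the edge-vertex it represents. Lemma~\ref{lem:kernel} applies.

(b) Let $S$ be the set of marked live points, and let $F$ be the set of the other marked points. Let $Q$ consist of the marked edges of $J$ with no neighbor in $F$. Choose a response $I$ to the split $(S,Q)$ such that $\val(J_I)\le\val(J)$; if $S$ and $Q$ are empty, then take $I=\nul$ and $J_I=J$. Painter colors $I\cup F$ and all marked edge-vertices with no neighbor in $I\cup F$. The other marked vertices are guarded and have at least two tokens, and they pay for themselves. No surplus decreases.

An edge of $J$ that is colored now lies in $Q$ and misses $I$, so it does not survive the split. An edge of $J$ that stays uncolored gains surplus, unless it is unmarked with no neighbor in $I\cup F$ or marked with exactly one. If it is unmarked, or if the one neighbor lies in $F$, then it lies outside $Q$ and misses $I$. If the one neighbor lies in $I$, then it lies in $Q$ and meets $I$ once. In each of these cases it survives. Hence the new position follows $J_I$.
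\end{proof}

Let $m$ be the number of edges of $H_\Phi$, and put $N=2m+7$. For the rest of this section, $H$ is the disjoint union of $N$ copies of $H_\Phi$, and $G=G(H,W)$ with $|W|=NT-2$. Each anchor has one token, and $f$ denotes the resulting token function on $G$.

\begin{lemma}\label{lem:lower}
If $\Phi$ is true, then $\spo(G^f)\ge B(f)+2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:penalty}, it suffices to force two penalties. Call an uncolored edge-vertex {\it doomed} if its number of tokens equals the number of uncolored anchors. A doomed vertex yields a penalty: Lister marks it with one anchor at a time, and Painter must keep coloring the anchors until the doomed vertex is marked while holding one token.

Lister applies Lemma~\ref{lem:survivors} to each copy of $H_\Phi$ in turn. Each copy yields a penalty or $T$ doomed vertices. If any copy yields a penalty, then another copy provides the second. Otherwise, there are $j$ uncolored anchors and $j+2$ doomed vertices, with $j=NT-2$.

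In such a position, Lister marks one anchor and $j+1$ of the doomed vertices. If Painter does not color the anchor, then there is a penalty, and the unmarked doomed vertex yields another. If Painter colors it and $j=1$, then the two marked doomed vertices give two penalties. If Painter colors it and $j>1$, then the same situation arises with $j-1$ in place of $j$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $\Phi$ is false, then $\spo(G^f)\le B(f)+1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:bank}, it suffices to win the banked game starting with one token in the bank. Let $j$ be the number of uncolored anchors. Until Lemma~\ref{lem:follow}(a) applies, Painter ensures that the position follows a hypergraph $J$ satisfying one of these conditions:
\begin{enumerate}[(A)]
\item the bank has at least one token, and $j\ge\val(J)+N-2$;
\item the bank has at least one token, and $J$ has no points and at most $j-2$ edges;
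\item the bank has at least two tokens, and $J$ has no points and fewer than $\binom j2$ edges.
\end{enumerate}
Initially (A) holds, since $\val(H)\le N(T-1)$ by Theorem~\ref{thm:core}(b) and Observation~\ref{obs:val}. Each condition implies $j\ge2$, so every uncolored edge-vertex has at least two tokens.

In each round, Painter first deals with the set $X$ of exposed edge-vertices. Coloring $X$ would add at least $\sum_{e\in X}(d(e)-1)$ tokens to the bank. If $|X|\ge2$, then this pays for all marked neighbors of $X$, since $X$ has at most $\sum_{e\in X}d(e)-2(|X|-1)$ uncolored neighbors. It also pays for them if $|X|=1$ and some uncolored anchor is unmarked. In these situations Painter colors $X$, pays for its marked neighbors from the bank, and deletes $X$ from $J$; the current condition still holds. If $|X|=1$ and all uncolored anchors are marked, then the bank pays for the vertex of $X$, and Painter wins as in Case 1 below.

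Consider now the marks not yet paid for. Among them, every edge-vertex is guarded; if left uncolored, it pays for itself unless stated otherwise.

\caze{1}{At least two anchors are marked.}
Painter colors all marked anchors and points. Every surplus becomes positive, so the position follows the empty hypergraph, and Lemma~\ref{lem:follow}(a) applies.

\caze{2}{At most one anchor is marked, and some live point is exposed.}
Here (A) holds. Painter colors all marked anchors and points, and all marked edge-vertices with no marked neighbor. No surplus decreases, and the exposed live point adds a token to the bank. Replace $J$ by the hypergraph with no points and one empty edge for each uncolored edge-vertex. At least $N-3$ anchors remain, and $\binom{N-3}2=Nm+6>Nm$, so (C) holds.

\caze{3}{No anchor is marked, and no live point is exposed.}
The response in Lemma~\ref{lem:follow}(b) preserves the current condition.

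\caze{4}{Exactly one anchor $z$ is marked, and no live point is exposed.}
Let $R$ consist of the edges of $J$ that are unmarked or adjacent to a marked point. Painter has two options.

The first is to color $z$ and all marked points. The members of $R$ gain surplus, and no surplus decreases. The position then follows $J-R$ with the marked points removed; these points lie in no edge of $J-R$. The bank does not decrease, and $j$ decreases by $1$.

The second is to pay for $z$ from the bank and color the edges of $J$ outside $R$, which are marked and have no other marked neighbor. The position then follows the hypergraph with the same points as $J$ and with edge family $R$. The value of $j$ is unchanged, and the other marks remain to be answered.

Suppose that (A) or (B) holds. If $R$ is deficient, then the first option preserves the condition, by Observation~\ref{obs:val}. If not, then Painter takes the second option and wins by Lemma~\ref{lem:follow}(a).

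Suppose that (C) holds. If $|R|\ge j-1$, then the first option preserves (C), since $\binom j2-(j-1)=\binom{j-1}2$. If $|R|\le j-2$, then the second option yields (B), and Painter answers the other marks as in Case 3.
\end{proof}

The graph $G^f$ can be built in polynomial time, and its blocks are the bipartite blocks of $G$ and the added cliques. By Lemmas~\ref{lem:lower} and~\ref{lem:upper}, $\spo(G^f)\le B(f)+1$ if and only if $\Phi$ is false. Since PSPACE is closed under complementation, this and Observation~\ref{obs:pspace} prove Theorem~\ref{thm:main}.

\section{The Complexity of Paintability}\label{sec:paint}

In the painting game, one copy of $H_\Phi$ and one anchor suffice.

\begin{lemma}\label{lem:fpaint}
Let $G=G(H_\Phi,\{z\})$, and let $f$ be its token function, with $f(z)=T$. The graph $G$ is $f$-paintable if and only if $\Phi$ is false.
\end{lemma}
\begin{proof}
If $\Phi$ is true, then by Lemma~\ref{lem:survivors} Lister either wins or obtains $T$ uncolored edge-vertices with one token each. Lister marks these one at a time together with $z$. Painter must color each of them, so $z$ runs out of tokens.

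If $\Phi$ is false, then view the game as a banked game with an empty bank and only guarded marks. While $z$ is uncolored, Painter ensures that the position follows a hypergraph $J$ with $g(z)>\val(J)$. This holds initially by Theorem~\ref{thm:core}(b), and Lemma~\ref{lem:follow}(b) preserves it when $z$ is unmarked.

When $z$ is marked, let $R$ consist of the marked edges of $J$ adjacent to no marked point. If $R$ is deficient, then $g(z)-1>\val(J-R)\ge0$. Painter colors $R$, lets $z$ pay for itself, and answers the other marks by Lemma~\ref{lem:follow}(b).

If $R$ is not deficient, then Painter colors $z$ and all marked points. The marked edge-vertices can pay for themselves, since one holding a single token would be an empty edge in $R$. Every edge of $J$ outside $R$ gains surplus, and no surplus decreases. The position now follows the hypergraph with edge family $R$ on the unmarked live points, so Painter wins by Lemma~\ref{lem:follow}(a).
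\end{proof}

Every vertex other than $z$ has at most four tokens, so this proves Theorem~\ref{thm:paint}(a). To make the token function constant, we use an attachment that costs its neighbor exactly one token.

\begin{lemma}\label{lem:attach}
Let $v$ be a vertex of a graph $G$ with token function $f$, and let $k\ge2$. Form $G'$ by adding a clique $A$ of size $k-1$ and an independent set $L$ of size $k$, with every vertex of $L$ adjacent to all of $A\cup\{v\}$. Let $f'$ equal $k$ on $A\cup L$, equal $f(v)+1$ at $v$, and agree with $f$ elsewhere. Then $G'$ is $f'$-paintable if and only if $G$ is $f$-paintable.
\end{lemma}
\begin{proof}
Suppose that $G$ is not $f$-paintable. Lister marks $L\cup\{v\}$. If Painter does not color $v$, then Lister wins on $G$. Otherwise, with $j=k-1$, there are $j$ uncolored vertices in $A$ having $j+1$ tokens each and $j+1$ uncolored vertices in $L$ having $j$ tokens each. Lister marks the former and $j$ of the latter. If Painter colors a vertex of $A$, then the situation recurs with $j-1$ in place of $j$, and Lister has won when $j=0$. If not, then these vertices of $A$ and the unmarked one in $L$ form an uncolored $K_{j+1}$ with $j$ tokens per vertex, on which Lister wins.

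Now suppose that $G$ is $f$-paintable. Let $j$ count the uncolored vertices of $A$. Define the surplus of a vertex of $L$ as before, call an uncolored vertex of $L$ {\it critical} if its surplus is $0$, and let $c$ count the critical vertices. Painter never lets a surplus decrease and maintains two conditions:
\begin{enumerate}[(i)]
\item $c\le j+1$, and $c\le j$ once $v$ is colored;
\item each uncolored vertex of $A$ has at least $j$ tokens, and at least $j+1$ if $c>0$.
\end{enumerate}
These hold initially, and they imply that every uncolored vertex of $A\cup L$ has a token. On $G$, Painter uses a winning strategy, with the one exception stated in Case 1.

\caze{1}{No vertex of $A$ is marked.}
If $v$ is marked together with $j+1$ critical vertices, then Painter colors the marked vertices of $L$, spends the extra token at $v$, and treats $v$ as unmarked in $G$. Afterward $c=0$, so this happens at most once. Otherwise, if the strategy on $G$ colors $v$ in this round, then only marked critical vertices remain critical, and there are at most $j$ of them. If it does not, then Painter colors the marked vertices of $L$.

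\caze{2}{Some vertex of $A$ is marked.}
If $c>0$, all critical vertices are marked, and $v$ is not colored in this round, then Painter colors the marked vertices of $L$. This makes $c=0$ and preserves (ii). Otherwise Painter colors one marked vertex of $A$, which decreases $j$ and preserves (ii). If $v$ is also colored in this round, then $c$ becomes $0$. If not, then either $c$ was $0$ or some unmarked critical vertex gains surplus. Hence (i) is preserved.
\end{proof}

Take $G$ and $f$ from Lemma~\ref{lem:fpaint}, let $k$ be the maximum of $f$, and apply Lemma~\ref{lem:attach} exactly $k-f(v)$ times at each vertex $v$ of $G$. The resulting graph has polynomial size, and it is $k$-paintable if and only if $\Phi$ is false. With Observation~\ref{obs:pspace}, this proves Theorem~\ref{thm:paint}(b).

\end{document}
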